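\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ev}{\mathrm{ev}\,}
\newcommand{\End}{\mathrm{End}\,}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Quoted}[2]{\par\medskip\noindent\textbf{Theorem #1 (#2)}\\ \itshape}{\par\medskip}
\newenvironment{Proof}{\par\noindent\textbf{Proof:\ }}{\hfill$\Box$\par\medskip}

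\begin{document}
\title{A Characterization of the Heat Kernel Coefficients\\ of Hypoelliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Weingart's characterization of the heat kernel coefficients and Polterovich's inversion formula from generalized Laplacians to sub--Laplacians of any step, at regular and singular points, and to positive elliptic and Heisenberg--elliptic systems of any order. Every coefficient is a finite linear combination of the values at one point of the powers of the operator on polynomials. On contact $3$--manifolds the number of powers needed for the $k$--th heat invariant has order exactly $k^2$.
\end{abstract}

\section{Introduction}

A generalized sub--Laplacian on a vector bundle $\E$ over a closed manifold $M$ is an operator of the local form $-\sum X_i^2+\sum B_iX_i+B_0$ with bracket generating vector fields $X_i$ and matrix valued functions $B_i$. At every point it has a homogeneous model $P_0$, which is found by rescaling suitable coordinates by the dilations $\delta_\varepsilon x=(\varepsilon^{w_1}x_1,\ldots,\varepsilon^{w_n}x_n)$ with weights $1=w_1\leq\ldots\leq w_n=s$. The same is true for positive elliptic systems, where $s=1$, and for positive Rockland operators on filtered manifolds, where $s\leq2$ is the setting of the Heisenberg calculus. We treat these together as operators $P$ of \emph{Rockland type} of order $m$ and step $s$ (Definition \ref{type}). With $Q:=\sum w_i$ their heat kernels have an expansion
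\begin{equation}\label{ae}
 k_t(0,x)\quad\sim\quad\sum_{j\geq0}t^{\frac{j-Q}m}\,a_j(\delta_{t^{-1/m}}x)\qquad\qquad t\to0^+
\end{equation}
with Schwartz functions $a_j$ as coefficients (\cite{bgs},\cite{ba},\cite{cht},\cite{dh2}). The values $a_j(0)$ are the local heat invariants.

For the Laplace--Beltrami operator Polterovich (\cite{p1}, see \cite{p2} for systems) wrote $a_{2k}(0)$ in terms of the powers $P^\mu$, $\mu\leq4k$, applied to powers of the distance. Weingart (\cite{w}) proved for all generalized Laplacians that the coefficients intertwine the powers of $P$ and $P_0$, and that this property characterizes their jets. He reduced Polterovich's range to $\mu\leq2k$ and suggested that there should be a similar theory in the Heisenberg calculus and other parabolic calculi. For non--elliptic operators the general descriptions of the $a_j$ known to us rely on stochastic calculus, on parametrices or on iterated convolutions with the heat kernel of $P_0$ (\cite{ba},\cite{bgs},\cite{bar},\cite{cht}), and we know of no formula in terms of powers of $P$.

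Weingart's identity is false in its literal form already on the Heisenberg group (Remark \ref{literal}). It does extend once it is read as a statement about moments. Let $\psi_d$ denote the part of weighted degree $d$ of the Taylor series of $\psi$.

\begin{Quoted}{\ref{iprop}}{The Intertwining Property}
The heat kernel coefficients of an operator $P$ of Rockland type satisfy for all sections $\psi$ and all $\mu\geq0$:
$$
 \frac{(-1)^\mu}{\mu!}\,[P^\mu\psi](0)\quad=\quad\sum_{j=0}^{m\mu}\int a_j(x)\,\psi_{m\mu-j}(x)\,dx\,.
$$
\end{Quoted}

This is the easy direction. The converse is a moment problem, and the usual decay criteria do not solve it: for a sub--Laplacian of step $s\geq3$ the Gaussian bounds only give decay like $\exp(-c|x_n|^{2/s})$. We show that finitely many moments nevertheless characterize $a_j$ within a finite dimensional space attached to $P_0$ (Theorem \ref{char}). This leads to our main result, in which $|\alpha|:=\sum w_i\alpha_i$.

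\begin{Quoted}{\ref{inv}}{The Inversion Formula}
Let $P_0$ be a model operator of order $m=2$ and any step, or of step $s\leq2$ and any order. For every $j$ there are matrix valued Schwartz functions $h_\alpha$ such that for all operators $P$ with model $P_0$
$$
 a_j(x)\quad=\quad\sum_{\mu=0}^N\frac{(-1)^\mu}{\mu!}\sum_{|\alpha|=m\mu-j}[P^\mu x^\alpha](0)\;h_\alpha(x)\,.
$$
The number $N$ depends only on $j$, $m$, the weights and the rank of $\E$.
\end{Quoted}

The case $m=2$, $s=1$ is the one treated in \cite{w}. In general the $h_\alpha$ come from linear algebra and are not explicit. For $m=2$ and any step, however, Theorem \ref{closed} gives a closed formula for $a_j$ which involves nothing but the powers of $P$. Our bound $N$ is not effective in general. It is linear in $j$ for elliptic systems, and in the simplest non--elliptic case we find its order of growth:

\begin{Quoted}{\ref{quad}}{Quadratic Growth on Contact Manifolds}
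For the sub--Laplacian of the three dimensional Heisenberg group as model and $j=2k$ the inversion formula holds with $N<(12k+1)(5k+1)$. For $k\geq4$ and bundles of large rank no formula of this kind for $a_{2k}(0)$ exists with $N<\frac14k^2+k-1$.
\end{Quoted}

One case is left open. We can neither prove nor disprove the inversion formula for Rockland operators with both $m>2$ and $s>2$.

\section{The Intertwining Property}

We identify a neighborhood of the point under consideration with a neighborhood of the origin in $V=\R^n$, and $\E$ with $V\times E$ for a hermitian space $E$ of dimension $r$. The operator $x^\alpha\partial^\beta$ is homogeneous of \emph{degree} $|\alpha|-|\beta|$, while the word \emph{order} keeps its usual meaning. Differential operators with polynomial coefficients are called polynomial operators.

Let $\g=\g_1\oplus\ldots\oplus\g_s$ be a Lie algebra of polynomial vector fields on $V$ whose values at $0$ span $V$, with $\g_i$ of degree $-i$. Its simply connected group $G$ acts transitively on $V$ from the right and preserves $dx$. We write $U$ for the complex enveloping algebra of $\g$ and $\cH^\infty$ for the smooth vectors in $L^2(V)$. Choose homogeneous $Y_1,\ldots,Y_n\in\g$ with $Y_i(0)=\partial_i$. The determinant of their coefficients is a polynomial of degree $0$ and hence equals $1$. So every polynomial operator is a sum of products $q\,u$ with $q$ a polynomial and $u\in U$.

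\begin{Definition}[Operators of Rockland Type]\label{type}\hfil\break
A model operator $P_0$ is the operator on $V$ induced by a formally self--adjoint $\bP\in U\otimes\End E$ of degree $-m<0$, which is positive definite on the smooth vectors of every non--trivial irreducible unitary representation of $G$. An operator $P$ on $\E$ of order at most $m$ is of Rockland type with model $P_0$, if
\begin{itemize}
\item its Taylor series is $P_0+P_1+P_2+\cdots$ with $P_i$ of degree $i-m$,
\item $-P$ and its formal adjoint generate strongly continuous semigroups on the Fr\'echet space of smooth sections of $\E$.
\end{itemize}
\end{Definition}

The automorphism $\delta_{-1}$ shows that $m$ is even. The three families named in the introduction are of Rockland type at every point. The first condition holds in privileged coordinates (\cite{bel},\cite{dh2}), and the second follows from the energy estimate and subelliptic regularity (\cite{hor},\cite{dh1}). We use the following facts, see \cite{hn} and \cite[Chapter 4]{fs} for scalar operators and \cite{dh1} and \cite[Section 4]{dh2} for systems.
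\begin{itemize}
\item[(R1)] With the transposed operator $\bP^{\top}$ the heat operator $\partial_t+\bP^\top$ is hypoelliptic on $\R\times G$. By pull back the same holds for $\partial_t+P_0^\top$ on $\R\times V$.
\item[(R2)] The heat kernel $p$ of $\bP$ at time $1$ is a Schwartz function on $G$. Hence
$$
 [e^{-tP_0}\varphi](x)\quad=\quad\int_Gp(g)\,\varphi(x\cdot\delta_{t^{1/m}}g)\,dg
$$
is a bounded self--adjoint semigroup on $L^2(V,E)$ with generator $-P_0$ and core $\cH^\infty\otimes E$.
\item[(R3)] For $u\in U$ of degree $-m$ we have $\|u\varphi\|\leq C_u\|P_0\varphi\|$ on smooth vectors. This estimate passes from $L^2(G)$ to $L^2(V)$, because $G$ is amenable.
\end{itemize}
By (R2) we have $\|u\,e^{-tP_0}\|\leq Ct^{-d/m}$ for $u\in U$ of degree $-d$. So the smooth vectors form the intersection of the domains of the powers of $P_0$, with the corresponding topology.

Fix a homogeneous norm $\|x\|$ on $V$. For $\ell\in\mathbb{Z}$ let $\cO_\ell$ be the Fr\'echet space of smooth $\varphi$ with $|u\varphi(x)|\leq C_u(1+\|x\|)^\ell$ for all $u\in U$. The intersection of these spaces is the Schwartz space, and polynomial operators map each of them continuously into another one. The adjoint action of $G$ and its action on $V$ are polynomial, with $\|x\cdot g\|\leq C(\|x\|+\|g\|)$. Thus the integral in (R2) defines a semigroup on every $\cO_\ell$, which is smooth in $t\geq0$ and has polynomial bounds in $t$. On polynomials it is the terminating exponential series.

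For a word $\bA=(A_1,\ldots,A_l)$ of $\End E$--valued polynomial operators we put
\begin{equation}\label{word}
 f_\bA(t)\quad:=\quad(-1)^l\int_{t_0+\cdots+t_l=t,\;t_i\geq0}\ev e^{-t_0P_0}A_1\,e^{-t_1P_0}\cdots A_l\,e^{-t_lP_0}\;dt_1\ldots dt_l
\end{equation}
for $t\geq0$ and $f_\bA(t):=0$ for $t<0$, where $\ev$ is evaluation at the origin. This is a continuous functional on every $\cO_\ell$. Operators act on functionals from the right by composition. The one--sided derivatives of $f_\bA$ at $t=0$ are the point distributions
\begin{equation}\label{taylor}
 f_\bA^{(\mu)}(0)\quad=\quad(-1)^\mu\sum_{\mu_0+\cdots+\mu_l=\mu-l}\ev P_0^{\mu_0}A_1P_0^{\mu_1}\cdots A_lP_0^{\mu_l}\,,
\end{equation}
and $f_\bA(t)\psi$ is a polynomial in $t\geq0$ for every polynomial $\psi$. As distributions on $\R\times V$ we have
\begin{equation}\label{rec}
 \partial_tf_\emptyset+f_\emptyset P_0\;=\;\delta_{(0,0)}\,,\qquad\qquad
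 \partial_tf_{(\bA,A)}+f_{(\bA,A)}P_0\;=\;-f_\bA A\,,
\end{equation}
so all $f_\bA$ are smooth away from $(0,0)$ by (R1).

A \emph{letter of weight} $i\geq1$ is a polynomial operator of order at most $m$ and degree $i-m$. The letters of a given weight form a finite dimensional space. If $\bA$ consists of letters of total weight $j$, then
\begin{equation}\label{hom}
 f_\bA(\varepsilon^mt,\delta_\varepsilon x)\quad=\quad\varepsilon^{j-Q}f_\bA(t,x)\,.
\end{equation}
Since $f_\bA$ is flat along $t=0$, $x\neq0$, it follows that $f_\bA(1,\cdot)$ is a Schwartz function. It represents $f_\bA(1)$ on each $\cO_\ell$, as test functions approximate $\cO_\ell$ in the topology of $\cO_{\ell+1}$. We define
$$
 f_j\quad:=\quad\sum_{i_1+\cdots+i_l=j}f_{(P_{i_1},\ldots,P_{i_l})}\,,\qquad\qquad a_j\quad:=\quad f_j(1,\cdot)\,,
$$
where all $i_\nu\geq1$, so that $f_0=f_\emptyset$.

These are the usual Duhamel terms (\cite{bar},\cite{cht}). We check that they give (\ref{ae}) in the present generality, with $k_t(0,x)\,dx$ denoting the kernel of $\ev e^{-tP}$. Take a cutoff function $\chi$ equal to $1$ near $0$ and put
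$$
 k^J\;:=\;\chi\sum_{j\leq J}f_j\,,\qquad\qquad e^J\;:=\;\partial_tk^J+k^JP-\delta_{(0,0)}\,.
$$
By (\ref{rec}) and Taylor's formula $e^J$ is a sum of products of smooth functions with homogeneous distributions of degree greater than $J-m-Q$, which are smooth off $(0,0)$, plus a smooth term due to $\chi$. Given $\nu$, it is therefore of class $C^\nu$ for large $J$, and it vanishes for $t<0$. Differentiating $k^J(t')\,e^{-(t-t')P}$ in $t'$ we get
$$
 k^J(t)-\ev e^{-tP}\quad=\quad\int_0^te^J(t')\,e^{-(t-t')P}\,dt'\,.
$$
The transposed semigroup is equicontinuous on smooth sections for $t\leq1$. Hence for any $\nu$ the right hand side is $O(t^\nu)$ in $C^\nu(M)$ once $J$ is large, and (\ref{hom}) gives (\ref{ae}).

Now let $\psi$ be a homogeneous polynomial of degree $d$. By (\ref{taylor}) the distribution $(-1)^\mu f_j^{(\mu)}(0)$ is the value at the origin of the part of $P^\mu$ of degree $j-m\mu$. Hence
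\begin{equation}\label{fj}
 f_j^{(\mu)}(0)\,\varphi\quad=\quad(-1)^\mu\,[P^\mu\varphi_{m\mu-j}](0)
\end{equation}
for all smooth $\varphi$, and only the term with $m\mu=j+d$ survives in the Taylor polynomial of $f_j(t)\psi$. Moreover $[P^\mu\psi](0)=0$ for $d>m\mu$. Putting $t=1$ and summing over homogeneous parts we obtain:

\begin{Theorem}[The Intertwining Property]\label{iprop}\hfil\break
The heat kernel coefficients of an operator $P$ of Rockland type satisfy
\begin{equation}\label{inter}
 \frac{(-1)^\mu}{\mu!}\,[P^\mu\psi](0)\quad=\quad\sum_{j=0}^{m\mu}\int_Va_j(x)\,\psi_{m\mu-j}(x)\,dx
\end{equation}
for all sections $\psi$ and all $\mu\geq0$. The moments of $a_j$ of degree $d$ vanish unless $m$ divides $j+d$.
\end{Theorem}

\begin{Example}[Generalized Laplacians]\hfil\break
In normal coordinates the heat kernel of a generalized Laplacian is asymptotic to $(4\pi t)^{-n/2}e^{-|x|^2/4t}\sum t^kb_k(x)$. Thus $a_j=a_0\sum_k(b_k)_{j-2k}$ with $a_0$ the Gaussian, and (\ref{inter}) becomes Weingart's identity of formal power series
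\begin{equation}\label{wein}
 [e^{-tP}\psi](0)\quad=\quad[e^{-tP_0}(b(t)\psi)](0)\,,\qquad\qquad b(t)\;=\;\sum t^kb_k\,.
\end{equation}
\end{Example}

\section{The Moment Problem}

A \emph{Duhamel distribution} is a finite sum $f=\sum c\,f_\bA B$, where the $c\in E^*$ are row vectors, the $\bA$ are words of arbitrary polynomial operators and the $B$ are polynomial operators. With the resolvent $R:=(\lambda+P_0)^{-1}$ its Laplace transform in $t$ is
$$
 \rho(\lambda)\quad=\quad\sum(-1)^l\,c\;\ev RA_1R\cdots A_lR\,B\,.
$$
It is holomorphic for $\mathrm{Re}\,\lambda>0$, and its formal expansion at infinity is $\sum\lambda^{-\mu-1}f^{(\mu)}(0)$. All moments of all $f(t)$ vanish if and only if this series is zero. We will prove that $f=0$ in this case, by two unrelated arguments.

For $m=2$ we pass to the wave equation by the classical transmutation formula (\cite{kan}). This replaces $f(t)$ by distributions of compact support.

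\begin{Lemma}\label{wave}
If $m=2$, then a Duhamel distribution with $f^{(\mu)}(0)=0$ for all $\mu$ vanishes.
\end{Lemma}

\begin{Proof}
First, $\g_1$ generates $\g$. Otherwise there is a character $\xi\neq0$ of $\g$ supported on a single $\g_i$ with $i\geq2$. The values of $\bP$ in $\xi$ and $-\xi$ are then opposite, which contradicts positivity. So $P_0=-\sum b_{ij}X_iX_j$ for a basis $X_i$ of $\g_1$ and constant matrices $b_{ij}$. Applying (R3) to $u=\sum X_i^2$ and using the operator monotonicity of the square root we find $\sum\|X_i\varphi\|^2\leq C\langle P_0\varphi,\varphi\rangle$. For a bounded real function $\eta$ with $\sum|X_i\eta|^2\leq\kappa^2$ the cross terms in
$$
 \mathrm{Re}\sum\langle b_{ij}X_j(e^{-\eta}\varphi),X_i(e^\eta\varphi)\rangle\quad\geq\quad
 \langle P_0\varphi,\varphi\rangle-C\kappa\sum\|X_i\varphi\|\,\|\varphi\|-C\kappa^2\|\varphi\|^2
$$
can therefore be absorbed. This gives $\|e^\eta e^{-tP_0}e^{-\eta}\|\leq e^{c\kappa^2t}$ for some $c>0$. Take for $\eta$ a multiple of a truncated Carnot--Carath\'eodory distance and optimize in $\kappa$. We obtain
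$$
 |\langle e^{-tP_0}\varphi,\varphi'\rangle|\quad\leq\quad e^{-d^2/4ct}\,\|\varphi\|\,\|\varphi'\|
$$
whenever the supports of $\varphi$ and $\varphi'$ have distance $d$. By \cite[Theorem 2]{sik} this estimate is equivalent to the statement that $\cos(\sigma\sqrt{P_0})$ enlarges supports by at most $\sqrt c\,\sigma$. The same then holds for
$$
 S(\sigma)\quad:=\quad\int_0^\sigma\cos(\sigma'\sqrt{P_0})\,d\sigma'\,.
$$
This operator commutes with $P_0$ and has norm at most $\sigma$, so it acts on smooth vectors with linear bounds in $\sigma$. By Sobolev's inequality it maps test functions to test functions. The Schwartz seminorms of $S(\sigma)\varphi$ are bounded by those of $\varphi$ times a polynomial in $\sigma$ and in the radius of the support of $\varphi$.

Define $W(\sigma)$ like $f(t)$, replacing each $e^{-t_iP_0}$ in (\ref{word}) by $S(\sigma_i)$. It is a distribution supported in the ball of radius $\sqrt c\,\sigma$, with polynomial bounds in $\sigma$. From $R=\int_0^\infty e^{-\sigma\sqrt\lambda}S(\sigma)\,d\sigma$ we get $\rho(\lambda)=\int_0^\infty e^{-\sigma\sqrt\lambda}W(\sigma)\,d\sigma$ on test functions. Inverting the Laplace transform gives
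\begin{equation}\label{trans}
 f(t)\quad=\quad\int_0^\infty\frac{\sigma}{\sqrt{4\pi t^3}}\,e^{-\sigma^2/4t}\,W(\sigma)\,d\sigma\,.
\end{equation}
By finite propagation $S(\sigma)$ extends to all smooth functions, with $S''=-SP_0$, $S(0)=0$ and $S'(0)=1$. On polynomials it is thus the terminating series $\sum\frac{\sigma^{2\mu+1}}{(2\mu+1)!}(-P_0)^\mu$. Carrying out the convolutions and comparing with (\ref{taylor}) we find for polynomials $\psi$
\begin{equation}\label{wmom}
 W(\sigma)\,\psi\quad=\quad\sum_\mu\frac{\sigma^{2\mu+1}}{(2\mu+1)!}\,f^{(\mu)}(0)\,\psi\,.
\end{equation}
Under our assumption $W(\sigma)$ is a compactly supported distribution which kills all polynomials. Hence $W=0$, and $f=0$ by (\ref{trans}).
\end{Proof}

For $m>2$ no wave equation is available. Instead we show that $\rho(\lambda)$ solves a homogeneous equation, which becomes elliptic once the center is frozen. The algebraic step is a filtered variant of the Ore property of monic polynomials over a Noetherian ring (\cite{rss}). Over general rings an expression in resolvents need not be determined by its power series (\cite{sh}).

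\begin{Lemma}\label{noether}
If $s\leq2$, then a Duhamel distribution with $f^{(\mu)}(0)=0$ for all $\mu$ vanishes.
\end{Lemma}

\begin{Proof}
\emph{A triangular system.} Let $\mathcal{A}=\C[V]\otimes U$ be the algebra with the relations $Xq-qX=X(q)$ for $X\in\g$ and $q\in\C[V]$. It maps onto the polynomial operators, so we may lift all operators in $f$ to matrices over $\mathcal{A}$. Up to sign $RA_1R\cdots A_lR$ is the corner entry of the resolvent of the block matrix with $\bP$ on the diagonal and $A_1,\ldots,A_l$ above it. Taking direct sums we can write any scalar component of $\rho$ as
$$
 \rho(\lambda)\quad=\quad c\;\ev(\lambda+\bT)^{-1}\,\Gamma\,,\qquad\qquad\bT\;=\;1\otimes\bP+\bN\,.
$$
Here $c$ is a constant row, $\Gamma\in\mathcal{A}^{br}$ is a column, and $\bN$ is strictly upper triangular with $b\times b$ blocks of size $r$. The assumption says that $c\;\ev$ kills the $\bT$--invariant right $U$--module
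$$
 \cM\quad:=\quad\sum_{\mu\geq0}\bT^\mu\,\Gamma\,U\quad\subset\quad\mathcal{A}^{br}\,.
$$
Each term of $\bT^\mu$ contains fewer than $b$ factors $\bN$, and multiplication by $U$ does not raise the degree of polynomial coefficients. So $\cM$ lies in $(\C[V]_{\leq d}\otimes U)^{br}$ for some $d$, which is a free right $U$--module of finite rank.

\emph{An equation for $\rho$.} Filter $\mathcal{A}$ by giving $\g_1$ level $1$, the central subspace $\g_2$ level $0$, and $x^\alpha$ level $|\alpha|$. All commutators lower the level, so the associated graded algebra is the commutative algebra $\C[V]\otimes\mathrm{Sym}\,\g$. On $\mathcal{A}^{br}$ we shift the filtration from block to block, so that the triangular matrix $\bN$ raises levels by less than $m$. Then $\bT$ acts on the associated graded module as the symbol $p_0$ of $\bP$. Identifying $X\in\g_1$ with the function $i\langle\xi,X\rangle$, the matrix $p_0(\xi)$ is the value of $\bP$ in the character $\xi\in\g_1^*$. It is positive definite for $\xi\neq0$. Hence in
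$$
 \det(\lambda+p_0(\xi))\quad=\quad\sum_{i=0}^r\lambda^{r-i}\chi_i(\xi)
$$
each $\chi_i$ is a positive definite form of degree $mi$. We regard $\chi_i$ as an element of $U$ by symmetrization.

Give $\cM$ the induced filtration $F_\nu\cM$. As $\mathrm{Sym}\,\g$ is Noetherian, $\mathrm{gr}\,\cM$ is finitely generated. Choose $\nu$ at least as large as the levels of its generators and of $\Gamma$. Then $F_{\nu+l}\cM=F_\nu\cM\cdot F_lU$ for all $l\geq0$, and $F_\nu\cM$ is finitely generated over $F_0U=\mathrm{Sym}\,\g_2$. Let $\bG$ be a matrix whose columns generate it and include $\Gamma$. By the theorem of Cayley--Hamilton the columns of $\sum(-\bT)^{r-i}\bG\chi_i$ lie in $F_{\nu+mr-1}\cM$. Thus
$$
 \sum_{i=0}^r(-\bT)^{r-i}\,\bG\,\chi_i\quad=\quad\bG\,B
$$
for a square matrix $B$ with entries in $F_{mr-1}U$. From now on let $\rho(\lambda)$ be the row $c\;\ev(\lambda+\bT)^{-1}\bG$, which contains the old $\rho$ as an entry. We have $(\lambda+\bT)^{-1}(-\bT)=\lambda(\lambda+\bT)^{-1}-1$, and $c\;\ev$ kills $\cM$. Applying $c\;\ev(\lambda+\bT)^{-1}$ to the last equation we therefore get
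\begin{equation}\label{key}
 \rho(\lambda)\,D(\lambda)\;=\;0\,,\qquad\qquad D(\lambda)\;:=\;\sum_{i=0}^r\lambda^{r-i}\chi_i\,-\,B\,.
\end{equation}

\emph{Uniqueness.} Let $X_i$ and $Z_i$ be bases of $\g_1$ and $\g_2$. Put $\Omega:=-\sum Z_i^2$ and $\Lambda:=1-\sum X_i^2+\Omega$. The powers $\Lambda^{l/2}$ define the Sobolev spaces $\cH^l$ of the representation $L^2(V)$, with norms $\|\cdot\|_l$. Elements of $U$ of order $d$ map $\cH^l$ to $\cH^{l-d}$ (\cite{rob}). G\aa rding's inequality (\cite{bgjr}) states that
$$
 \mathrm{Re}\,\langle u\varphi,\varphi\rangle\quad\geq\quad\gamma\,\|\varphi\|_l^2-C\,\|\varphi\|^2
$$
with $\gamma>0$, for every $u\in U$ of order $2l$ whose principal symbol is positive definite on $\g^*$.

Sobolev's inequality embeds $\cH^\infty$ into some $\cO_\ell$. So $\rho(\lambda)$ is continuous on $\cH^{k_0}$ for some $k_0$ independent of $\lambda>0$. Let $\Pi$ be the spectral projection of $\Omega$ to a bounded interval $[0,\kappa]$. It commutes with $G$, and $\g_2$ acts boundedly on each $\Pi\cH^l$. Put $k:=k_0+mr/2$ and $l:=k+mr/2$. Then $\rho(\lambda)\Pi\varphi=\langle\Lambda^k\varphi,v\rangle$ for a vector $v$ with entries in $\Pi\cH^{2k-k_0}=\Pi\cH^l$. By (\ref{key}) and density, $\langle\Lambda^kD(\lambda)v,v\rangle=0$.

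G\aa rding's inequality applies to $\Lambda^k\chi_i+\Omega^{k+mi/2}$, and the second summand is bounded on the range of $\Pi$. Moreover $|\langle\Lambda^kBv,v\rangle|\leq C\|v\|_{l-1}\|v\|_l$. For $\lambda\geq1$ we conclude
$$
 0\quad\geq\quad(\lambda^r-C\lambda^{r-1})\,\|v\|^2+\gamma\,\|v\|_l^2-C\,\|v\|_{l-1}\|v\|_l
$$
with constants independent of $\lambda$. The interpolation inequality $\|v\|_{l-1}\leq\varepsilon\|v\|_l+C_\varepsilon\|v\|$ now forces $v=0$ for large $\lambda$. By holomorphy $\rho(\lambda)\Pi=0$ for all $\lambda>0$. Letting $\kappa\to\infty$ we get $\rho=0$ and hence $f=0$.
\end{Proof}

\section{The Inversion Formula}

No Schwartz function is characterized by its moments among all Schwartz functions, so we have to specify the competitors for $a_j$. In \cite{w} they are polynomial multiples of the Gaussian. Here we let $\cW_j$ be the span of the rows of the functions $x^\beta f_\bA(1,x)$, where $\bA$ is a word of letters of total weight $j-|\beta|$. This space is finite dimensional and depends only on $P_0$. It contains the rows of $x^\beta a_{j-|\beta|}$ for every operator $P$ with model $P_0$.

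An element of $\cW_j$ is the value at $t=1$ of a Duhamel distribution $f$, which is homogeneous of degree $j-Q$. By homogeneity its moments of degree $m\mu-j$ are the values of $\frac1{\mu!}f^{(\mu)}(0)$ on monomials. All its other moments vanish, and so do the values of $f^{(\mu)}(0)$ on all other monomials.

Fix bases of $E^*$ and of the spaces of letters. This gives a finite list of expressions $c\,f_\bA x^\beta$ spanning $\cW_j$, and the list is the same for all $P_0$. Let $f$ be the linear combination of these expressions with coefficient vector $\gamma$. The right hand side of (\ref{taylor}) makes sense for every $P_0$ in the finite dimensional space of polynomial operators of degree $-m$ and order at most $m$. It shows that the coefficients of $f^{(\mu)}(0)$ are polynomials in $(P_0,\gamma)$. By Hilbert's basis theorem the ideal generated by all these polynomials is generated by those with $\mu\leq N$ for some $N$. So if $f^{(\mu)}(0)=0$ for $\mu\leq N$, then the same holds for all $\mu$. Lemmas \ref{wave} and \ref{noether} now give:

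\begin{Theorem}[Characterization of the Heat Kernel Coefficients]\label{char}\hfil\break
Let $m=2$ or $s\leq2$. There is a number $N$ depending only on $j$, $m$, $r$ and the weights, such that an element of $\cW_j$ vanishes if its moments of degree at most $mN-j$ do. In particular $a_j$ is the only function with rows in $\cW_j$ which satisfies
$$
 \int_Va_j(x)\,x^\alpha\,dx\quad=\quad\frac{(-1)^\mu}{\mu!}\,[P^\mu x^\alpha](0)\qquad\quad\text{for }\mu\leq N,\;|\alpha|=m\mu-j\,.
$$
\end{Theorem}

A linear left inverse of this moment map on $\cW_j$ is a family of $\End E$--valued Schwartz functions $h_\alpha$ with $f=\sum_\alpha(\int fx^\alpha\,dx)\,h_\alpha$ for all $f\in\cW_j$. Put
$$
 q_\mu\quad:=\quad\sum_{|\alpha|=m\mu-j}x^\alpha\,h_\alpha(0)\,,
$$
so that $\sum_{\mu\leq N}\int f\,q_\mu\,dx=f(0)$ on $\cW_j$. For any section $\psi$ the intertwining property (\ref{inter}) yields
$$
 \sum_{\mu=0}^N\frac{(-1)^\mu}{\mu!}\,[P^\mu(q_\mu\psi)](0)\quad=\quad\sum_{i=0}^j\sum_{\mu=0}^N\int_Va_i\,q_\mu\,\psi_{j-i}\,dx\quad=\quad\sum_{i=0}^ja_i(0)\,\psi_{j-i}(0)\,.
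$$
Only the term $i=j$ of the last sum can be non--zero. We have proved:

\begin{Theorem}[The Inversion Formula]\label{inv}\hfil\break
Let $m=2$ or $s\leq2$, and let $N$ be as in Theorem \ref{char}. There are Schwartz functions $h_\alpha$ and polynomials $q_\mu$ depending only on $P_0$ and $j$, such that for every operator $P$ of Rockland type with model $P_0$ and every section $\psi$
\begin{eqnarray*}
 a_j(x)&=&\sum_{\mu=0}^N\frac{(-1)^\mu}{\mu!}\sum_{|\alpha|=m\mu-j}[P^\mu x^\alpha](0)\;h_\alpha(x)\,,\\
 {}[a_j\psi](0)&=&\sum_{\mu=0}^N\frac{(-1)^\mu}{\mu!}\,[P^\mu(q_\mu\psi)](0)\,.
\end{eqnarray*}
\end{Theorem}

Thus one set of polynomials $q_\mu$ computes the heat invariants of all operators with a given model, on all manifolds. In the Polterovich--Weingart formula their sum is a Laguerre polynomial in $|x|^2/4$.

For $m=2$ the model can be eliminated altogether. Let $e^\xi(x):=e^{i\langle\xi,x\rangle}$. The series $\sum_de^\xi_d$ of its homogeneous parts converges with all derivatives on compact sets, so we may apply the compactly supported distribution $W(\sigma)$ of $f_j$ term by term. Equation (\ref{trans}) extends to $e^\xi$ by the polynomial bounds on $W$. Combining it with (\ref{wmom}) and (\ref{fj}) we arrive at:

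\begin{Theorem}[A Closed Formula in Order Two]\label{closed}\hfil\break
For every operator $P$ of Rockland type with $m=2$, in particular for a generalized sub--Laplacian at an arbitrary point, the Fourier transform of $a_j$ is
$$
 \int_Va_j(x)\,e^{i\langle\xi,x\rangle}dx\quad=\quad\frac1{\sqrt{4\pi}}\int_0^\infty e^{-\sigma^2/4}\left(\sum_{\mu\geq0}\frac{(-1)^\mu\,\sigma^{2\mu+2}}{(2\mu+1)!}\,[P^\mu e^\xi_{2\mu-j}](0)\right)d\sigma\,.
$$
The series converges for all $\sigma$ and $\xi$, and $a_j(0)$ is $(2\pi)^{-n}$ times the integral of this expression over $\xi\in\R^n$.
\end{Theorem}

\section{The Number of Powers}

For elliptic systems the number $N$ can be read off from the symbol. If $s=1$, then $P_0$ has constant coefficients and symbol $p_0(\xi)$, and a letter of weight $i$ has coefficients of degree at most $i$. For a polynomial $q$ we have
$$
 R\,(q\,e^\xi)\quad=\quad e^\xi\sum_\beta\frac{(-i)^{|\beta|}}{\beta!}\;\partial_\xi^\beta(\lambda+p_0(\xi))^{-1}\;\partial^\beta q\,.
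$$
Each additional factor $(\lambda+p_0)^{-1}$ thus uses up one degree of $q$. A word of weight at most $j$ has at most $j+1$ resolvents, and at most $j$ degrees are available. For an element of $\cW_j$ the function $\rho(\lambda)e^\xi$ is therefore rational in $\lambda$, vanishes at infinity and has denominator $\det(\lambda+p_0(\xi))^{2j+1}$. It is zero as soon as its first $r(2j+1)$ Laurent coefficients are. So $N=r(2j+1)-1$ works for all elliptic systems. For scalar symbols the same argument gives $N=2j$, which is Polterovich's range.

Linear growth does not survive in the Heisenberg calculus. On $V=\R^3$ with weights $1,1,2$ consider the vector fields $Z=\partial_z$ and
$$
 X=\partial_x-\tfrac y2Z\,,\qquad Y=\partial_y+\tfrac x2Z\,,\qquad\tilde X=\partial_x+\tfrac y2Z\,,\qquad\tilde Y=\partial_y-\tfrac x2Z\,.
$$
The scalar operator $P_0=-X^2-Y^2$ is the model of every generalized sub--Laplacian on a contact $3$--manifold. The fields $\tilde X,\tilde Y$ commute with $X,Y$, and $[\tilde X,\tilde Y]=-Z$. With $A_\pm:=X\pm iY$ and $\tau:=-2iZ$ we have
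\begin{equation}\label{comm}
 [P_0,A_\pm]\;=\;\pm\tau A_\pm\,,\qquad\qquad Z\,[P_0,z]\;=\;P_0+\tilde XX+\tilde YY\,.
\end{equation}

\begin{Theorem}[Quadratic Growth on Contact Manifolds]\label{quad}\hfil\break
For this model and $j=2k$ Theorems \ref{char} and \ref{inv} hold with $N=(12k+1)(5k+1)-1$. Conversely let $k\geq4$ and let the rank $r$ be sufficiently large. If there are smooth $\End E$--valued functions $q_\mu$ with
\begin{equation}\label{any}
 a_{2k}(0)\quad=\quad\sum_{\mu=0}^N\,[P^\mu q_\mu](0)
\end{equation}
for all operators $P$ with model $P_0$, then $N\geq\frac14k^2+k-1$.
\end{Theorem}

\begin{Proof}
\emph{Upper bound.} We multiply by $e^{tP_0}$, as in the difference operator of \cite{ak}, \cite{p1} and \cite{w}. Since $P_0$ is scalar, it suffices to consider scalar letters. We work with formal power series in $t$ over the algebra of polynomial operators with $Z$ inverted, and write $A(t):=e^{-tP_0}Ae^{tP_0}$. Let $\cF(L,K)$ be the span of the series $B\,t^\nu e^{ht\tau}$ with integers $|h|\leq L$ and $\nu+\deg_zB\leq K$. From $e^{ht\tau}z=(z-2iht)\,e^{ht\tau}$ we see that
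$$
 \cF(L,K)\,\cF(L',K')\quad\subset\quad\cF(L+L',K+K')\,.
$$
Integration from $0$ to $t$ maps $\cF(L,K)$ to $\cF(L,K+1)$.

The operators $x,y,\partial_x,\partial_y$ are combinations of $A_\pm,\tilde X,\tilde Y$ over $\C[Z^{\pm1}]$. By (\ref{comm}) their conjugates lie in $\cF(1,0)$, and $z(t)\in\cF(1,1)$. A monomial letter of weight $i$ has at most $i+2\leq3i$ factors other than $Z$, and at most $3i/2$ of them are $z$. The Taylor series of $f_\bA(t)\,x^\beta$, multiplied by $e^{tP_0}$ from the right, equals
$$
 (-1)^l\;\ev\left(\int_{0\leq t_1\leq\ldots\leq t_l\leq t}A_1(t_1)\cdots A_l(t_l)\,dt_1\ldots dt_l\right)x^\beta(t)\,.
$$
For total weight $2k$ we have $l\leq2k$, so this series lies in $\ev\cF(6k,5k)$. It is a combination of the $(12k+1)(5k+1)$ series $t^\nu e^{ht\tau}$, $|h|\leq6k$, $\nu\leq5k$, with coefficients in the commutative domain $\C[\partial_x,\partial_y,Z^{\pm1}]$. Any such combination solves a monic linear differential equation in $t$ of order $(12k+1)(5k+1)$ with constant coefficients. It is thus zero if that many of its initial Taylor coefficients vanish. Multiplication by $e^{tP_0}$ does not change the order of vanishing at $t=0$. Together with Lemma \ref{wave} this proves the first claim.

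\emph{Lower bound.} For integers $H,K\geq1$ consider the left invariant operator
$$
 \Theta\quad:=\quad\tau^{HK}R^{K+1}\,(A_+R^{K+1})^H\,.
$$
Put $R_h:=(\lambda+P_0+h\tau)^{-1}$. As formal series in $\lambda^{-1}$ the $R_h$ commute, and $R_hA_+=A_+R_{h+1}$. By partial fractions $\tau^{HK}\prod_{h=1}^HR_h^K$ is a linear combination of the $\tau^\nu R_h^\nu$ with $1\leq h\leq H$ and $1\leq\nu\leq K$. So $\Theta$ is formally a linear combination of the products
$$
 \tau^\nu\;(A_+^H\,R_H\cdots R_1R_0)\;R_0^K\,R_h^\nu\,.
$$
The bracket is the chain $RA_+R\cdots A_+R$, and the remaining factors repeat $K+\nu$ of its resolvents. Now $\tilde X$, $\tilde Y$ and $A_+$ are letters of weight $1$, and the constant $1$ is a letter of weight $2$. Inserting a letter $B\in\{\tilde X,\tilde Y,1\}$ into the chain replaces one $R$ by $RBR=BR^2$, and $B$ commutes with $R$ and $A_+$. We produce $2\nu$ of the repetitions with letters $\tilde X,\tilde Y$, combined to give the factor $\tau^\nu=(2i[\tilde X,\tilde Y])^\nu$. The other $K-\nu$ are produced with the letter $1$. Hence $\Theta$ is formally a linear combination of products $RA_1R\cdots A_lR$ with letters of order at most $1$ and total weight $H+2K$.

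The same holds for the adjoint $\Theta^*$. Joining the two by the letter $1$, we find a combination $f$ of the $f_\bA$ of total weight $2k$, $k:=H+2K+1$, whose Laplace transform has the same formal expansion as $\ev\Theta\Theta^*$. By Lemma \ref{wave} the two are equal. The expansion of $\Theta\Theta^*$ starts with a non--zero multiple of $\lambda^{-2(H+1)(K+1)}$. So the first non--zero derivative $f^{(\mu)}(0)$ occurs at
$$
 \mu_0\quad:=\quad(H+1)(2K+2)-1\,.
$$
The distribution $f$ is homogeneous of degree $2k-4>0$ and smooth off the origin, hence it is a continuous function. So is its Laplace transform. For $\lambda>0$ this transform is the convolution kernel of the non--zero positive operator $\Theta\Theta^*$. A non--zero continuous positive definite function is positive at the origin. Thus
$$
 f(1,0)\int_0^\infty e^{-\lambda t}\,t^{k-2}\,dt\quad>\quad0\,.
$$

To realize $f$ by an operator, draw one directed path for each word in $f$. The paths share their first and last vertex and are otherwise disjoint. Label their edges by the letters, absorbing the coefficients into the first edges. The matrix $\bN$ of these labels is strictly upper triangular. Put $P:=P_0+\chi\bN$ on a compact quotient of the Heisenberg group, with a cutoff function $\chi$ equal to $1$ near $0$. This operator is of Rockland type, since the Duhamel series for its semigroup terminates. The corner entry of $a_{2k}(0)$ is $f(1,0)\neq0$, while the corner entry of $\ev P^\mu$ is $(-1)^\mu f^{(\mu)}(0)=0$ for $\mu<\mu_0$. The rank can be increased by adding copies of $P_0$.

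Formula (\ref{any}) remains valid if all $q_\mu$ are conjugated by a constant unitary matrix. Averaging over the unitary group we may assume that the $q_\mu$ are scalar. The corner entry of (\ref{any}) then forces $N\geq\mu_0$. Finally, for $k\geq4$ choose an even number $2K+2\geq4$ at distance at most $1$ from $\frac{k+2}2$. Then $H+1=k+2-(2K+2)\geq2$ and $\mu_0\geq\frac14(k+2)^2-2=\frac14k^2+k-1$.
\end{Proof}

\begin{Remark}[Failure of the Literal Intertwining Property]\label{literal}\hfil\break
For $k\geq5$ no formal power series $b(t)$ satisfies (\ref{wein}) for the operator $P$ just constructed. Otherwise, comparing homogeneous parts, $f(1,\cdot)$ would have the same moments as $a_0\,q$ for a polynomial $q$ of degree at most $2k$. Here $a_0>0$ is the heat kernel of the scalar operator $P_0$. Since $\mu_0>2k$, the moments of $f(1,\cdot)$ of degree at most $2k$ vanish. So $\int a_0|q|^2\,dx=0$ and $q=0$, which contradicts $f^{(\mu_0)}(0)\neq0$.
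\end{Remark}

The hypothesis $m=2$ or $s\leq2$ entered Theorems \ref{char} and \ref{inv} only through Lemmas \ref{wave} and \ref{noether}. To remove it one would have to show for every model operator that a Duhamel distribution is determined by its Taylor series at $t=0$. Neither argument seems to extend: for $m>2$ there is no finite propagation, and for $s>2$ freezing the center does not make $D(\lambda)$ elliptic.

\end{document}
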